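\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}

\title{A short self-contained proof of the\\ Chen--Yuan supersaturation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Ma and Yuan, Chen and Yuan showed that a graph with $\ex(n,F)+1$ edges can contain far fewer copies of $F$ than any extremal graph with one edge added. Their proof relies on a stability theorem for book-free graphs, the exact Tur\'an number of paths, and an optimization over part sizes. We prove the same theorem from first principles, with none of these ingredients. The extremal graph is found by one double count and one longest-path argument. The proof also replaces ``sufficiently large'' by an explicit threshold of optimal order.
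\end{abstract}

\section{Introduction}

Copies of a graph $F$ are counted as subgraphs, not necessarily induced. Let $h_F(n,1)$ be the least number of copies of $F$ in a graph with $n$ vertices and $\ex(n,F)+1$ edges. Let $c(n,F)$ be the least number of copies in a graph obtained by adding one edge to an $n$-vertex extremal $F$-free graph. Clearly $h_F(n,1)\le c(n,F)$. Equality holds for large $n$ when $F$ is non-bipartite and color-critical~\cite{Mubayi}. Ma and Yuan~\cite{MY} asked whether it holds for large $n$ whenever $F$ contains a cycle.

Chen and Yuan~\cite{CY} gave a strong negative answer. Start with the $t$-vertex path $P_t$, called the \emph{core}. For each of its edges, add $3t$ new vertices, called \emph{pages}, adjacent to both ends of that edge. Call the resulting graph $H_t$. The following is their main theorem \cite[Theorem~1.3]{CY}, with the explicit value $10t$ in place of their unspecified threshold $s_0(t)$.

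\begin{theorem}\label{thm:main}
Let $t\ge6$ and $s\ge10t$ be integers, and put
\[
n=2(t-1)s,\qquad \Lambda=\prod_{j=0}^{t-2}\binom{(t-1)s-3tj}{3t}.
\]
Then
\[
h_{H_t}(n,1)\le\frac{t!}{2}\,\Lambda
\qquad\text{and}\qquad
c(n,H_t)\ge 2^{t-2}(t-2)!\,\Lambda .
\]
Consequently $h_{H_t}(n,1)/c(n,H_t)\le t(t-1)/2^{t-1}$, which is less than $1$ and tends to $0$ as $t\to\infty$.
\end{theorem}

\paragraph{Previous work.}
The difficulty in Theorem~\ref{thm:main} is to identify the extremal $H_t$-free graph. Chen and Yuan split the edges into heavy and light ones, according to the number of triangles containing them. They then use three ingredients:
\begin{enumerate}
\item the exact value of $\ex(N,P_t)$ for every $N$, due to Faudree and Schelp~\cite{FS} and Kopylov~\cite{Kop};
\item the theorem of Miao, Liu and van Dam~\cite{MLD}, proved by the stability method, that for fixed $R$ a non-bipartite $n$-vertex graph with no edge in $R$ triangles has at most $\lfloor (n-1)^2/4\rfloor+O_R(1)$ edges;
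\item a description of the extremal graphs for all large orders, followed by the maximization of $ab+\ex(a,P_t)+\ex(b,P_t)$ over $a+b=n$.
\end{enumerate}
This is the only proof of the theorem that we know of. Similar unpublished results of H.~Li, Y.~Li and J.~Ma are reported in~\cite{CY}. Later, Li, Liu, Liu and Wang~\cite{LLLW} obtained arbitrarily small ratios for different, stable, forbidden graphs and hypergraphs, again using stability. Further counterexamples appear in~\cite{ZLTH}.

\paragraph{What is new.}
We remove all three ingredients. The point is that for $n=2(t-1)s$ there is no slack. There are at most $n^2/4$ light edges and at most $(t-2)n/2$ heavy edges, and the candidate extremal graph attains the sum of these bounds exactly. So in any extremal graph both bounds are equalities, and the two equality cases determine the graph at once. No near-extremal graph, unbalanced partition or error term has to be considered.

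Both equality cases are classical and have short proofs, which we give in full in Section~\ref{sec:lemmas}. Thus the argument quotes nothing beyond the Cauchy--Schwarz inequality. The explicit threshold is also new. Its order is optimal, since for $s\le 3t/2$ we have $n<|V(H_t)|$ and the quantities in the theorem are undefined.

The heavy/light split, the constructions and the count of paths are taken from~\cite{CY}. We neither need nor reprove their auxiliary result on $\ex(n,H_t)$ for other values of $n$.

\section{Two equality cases}\label{sec:lemmas}

The first lemma is a form of the book theorem of Edwards and of Khad\v{z}iivanov and Nikiforov~\cite{KN}. The proof is the double count of~\cite{KN} and \cite[Theorem~1]{BN}, with a pigeonhole step in place of the enumeration of four-vertex subgraphs in~\cite{BN}.

\begin{lemma}\label{lem:light}
Let $L$ be a graph on $n\ge1$ vertices in which every edge lies in fewer than $n/6$ triangles. If $e(L)\ge n^2/4$, then $L\cong K_{n/2,n/2}$. In particular, $e(L)\le n^2/4$ always holds.
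\end{lemma}

\begin{proof}
For an edge $f=xy$, let $a_f$ be the number of vertices adjacent to both $x$ and $y$, and $b_f$ the number adjacent to neither. Then $a_f-b_f=d(x)+d(y)-n$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\sum_f (a_f-b_f)=\sum_v d(v)^2-n\,e(L)\ge\frac{4e(L)^2}{n}-n\,e(L)\ge0 .
\end{equation}

Suppose that $L$ has $\tau>0$ triangles, so that $\sum_f a_f=3\tau$. Given a triangle, every vertex of $L$ is adjacent to two of its corners or non-adjacent to two of its corners. Hence the values of $a_f+b_f$ on its three edges add up to at least $n$. Summing over all triangles, and using $a_f<n/6$ and then~\eqref{eq:cs}, we get
\[
n\tau\le\sum_f a_f(a_f+b_f)<\frac n6\sum_f(a_f+b_f)\le\frac n3\sum_f a_f=n\tau ,
\]
a contradiction.

So $L$ is triangle-free. All $a_f$ vanish, and by~\eqref{eq:cs} so do all $b_f$. For any edge $xy$, the neighborhoods of $x$ and $y$ therefore partition $V(L)$ into two independent sets. A bipartite graph with at least $n^2/4$ edges is $K_{n/2,n/2}$.
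\end{proof}

The second lemma is due to Erd\H{o}s and Gallai~\cite{EG}. The proof uses Dirac's longest-path argument~\cite{Dirac}.

\begin{lemma}\label{lem:heavy}
Let $t\ge4$, and let $M$ be a $P_t$-free graph on $n$ vertices. If $e(M)\ge(t-2)n/2$, then $M$ is a disjoint union of copies of $K_{t-1}$. In particular, $e(M)\le(t-2)n/2$ always holds.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose that some vertex $v$ has degree at most $(t-2)/2$. By induction, $M-v$ is a disjoint union of copies of $K_{t-1}$, so it has $(t-2)(n-1)/2<e(M)$ edges. Then $v$ has a neighbor in one of these cliques, which creates a $P_t$. Hence all degrees are at least $(t-1)/2$.

In any component, take a longest path $x_1\cdots x_\ell$. It contains all neighbors of its ends, and $3\le\ell\le t-1$. The subsets $\{i:x_1x_{i+1}\in E(M)\}$ and $\{i:x_ix_\ell\in E(M)\}$ of $\{1,\dots,\ell-1\}$ have total size at least $t-1\ge\ell$, so they share an element $i$. Then $x_1\cdots x_i\,x_\ell\cdots x_{i+1}\,x_1$ is a cycle. An edge leaving its vertex set would give a longer path, so the component has just $\ell\le t-1$ vertices. Since the average degree of $M$ is at least $t-2$, every component is $K_{t-1}$.
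\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\paragraph{Step 1: counting copies.}
A copy of $H_t$ determines its core and the pages of each core edge, because the pages are its vertices of degree $2$. Consider a graph with two \emph{sides} of $(t-1)s$ vertices each, in which all edges between the sides are present.
\begin{itemize}
\item[(a)] Each $P_t$ inside one side is the core of exactly $\Lambda$ copies of $H_t$ with all pages in the other side.
\item[(b)] If each side induces a disjoint union of cliques (\emph{blocks}) of order at most $t$, then there are no other copies of $H_t$.
\end{itemize}
For (a), choose the $t-1$ disjoint sets of $3t$ pages in turn. For (b), an edge between the sides lies in at most $2(t-1)<3t$ triangles, so it is not a core edge. The core therefore lies in one block and fills it. This forces all pages into the other side.

Let $T$ be the graph of this kind in which each side consists of $s$ blocks $K_{t-1}$. Neither side contains a $P_t$, so $T$ is $H_t$-free by (b). Also
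\[
e(T)=\frac{n^2}{4}+\frac{(t-2)n}{2}.
\]

\paragraph{Step 2: $T$ is the only extremal graph.}
Let $G$ be an $H_t$-free graph with $n$ vertices and at least $e(T)$ edges. Split $G$ into two spanning subgraphs: $M$ consists of the (heavy) edges that lie in at least $n/6$ triangles of $G$, and $L$ consists of the remaining (light) edges. Since $s\ge10t$,
\[
\frac n6\ge\frac{10t(t-1)}{3}\ge 3t(t-1)+t=|V(H_t)| .
\]
Any $P_t$ in $M$ would thus extend to a copy of $H_t$ in $G$, by choosing the pages greedily. So $M$ is $P_t$-free. Lemmas~\ref{lem:light} and~\ref{lem:heavy} now give
\[
e(T)\le e(G)=e(L)+e(M)\le\frac{n^2}{4}+\frac{(t-2)n}{2}=e(T).
\]
Equality holds in both lemmas, so $L\cong K_{n/2,n/2}$ and $M$ is a disjoint union of copies of $K_{t-1}$. As $L$ and $M$ share no edge, each of these cliques lies within one side of $L$. Hence $G\cong T$.

\paragraph{Step 3: the bound on $h_{H_t}(n,1)$.}
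In $T$, move one vertex from its block to another block on the same side. This deletes $t-2$ edges and adds $t-1$, so the new graph has $\ex(n,H_t)+1$ edges. The only copies of $P_t$ inside a side are the $t!/2$ Hamilton paths of the new block $K_t$. By (a) and (b), this graph has exactly $\frac{t!}{2}\Lambda$ copies of $H_t$. Hence $h_{H_t}(n,1)\le\frac{t!}{2}\Lambda$.

\paragraph{Step 4: the bound on $c(n,H_t)$.}
Any edge $xy$ added to $T$ joins two blocks on the same side. Extend it to a $P_t$ by appending $i$ vertices from the block of $x$ at one end, and $t-2-i$ vertices from the block of $y$ at the other. This gives
\[
\sum_{i=0}^{t-2}\frac{(t-2)!}{(t-2-i)!}\cdot\frac{(t-2)!}{i!}
=(t-2)!\sum_{i=0}^{t-2}\binom{t-2}{i}=2^{t-2}(t-2)!
\]
distinct paths. By (a) and Step~2, $c(n,H_t)\ge2^{t-2}(t-2)!\,\Lambda$.

Finally, $\Lambda>0$ because $s\ge3t$. Dividing the two bounds gives
\[
\frac{h_{H_t}(n,1)}{c(n,H_t)}\le\frac{t(t-1)}{2^{t-1}}.
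\]
The right-hand side equals $15/16$ at $t=6$ and decreases to $0$. \qed

\end{document}
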